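# The Gupta–Masson continued fraction for an arbitrary contiguous shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Masson generalized Watson's $q$-analogue of Ramanujan's Entry 40 by iterating one contiguous relation of a balanced very well poised ${}_{10}\phi_9$. We treat all the contiguous relations of this series. For every shift of the parameters, and at every parameter value where the associated continued fraction is defined, we decide whether it converges. For generic parameters we find its value, and also its limit points along any lattice path tending to infinity. A special case is a non-terminating continued fraction for Watson's quotient of infinite products.

**Key words.** contiguous relations, continued fractions, basic hypergeometric series, Weyl group of $E_7$

**AMS subject classifications.** 33D15, 33D60, 39A13, 40A15

## 1. Introduction

Let $\phi(a;b,c,d,e,f,g,h)$ be the very well poised ${}_{10}\phi_9$ of argument $q$, balanced by $a^3q^2=bcdefgh$. Iterating the shift $(g,h)\to(gq,h/q)$ produces a recurrence and a continued fraction,

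$$X_{n+1}-a_nX_n+b_nX_{n-1}=0,\qquad \frac1{a_0-}\ \frac{b_1}{a_1-}\ \frac{b_2}{a_2-\cdots}.\tag{1.1}$$

Watson's $q$-analogue [13] of Ramanujan's Entry 40 is a terminating case of this fraction. The non-terminating fraction was evaluated in two stages.

**Theorem A** (Gupta and Masson [5, Theorem 4]). *Let $g=q^{m+n}$ and $h=q^{-n}$, with $m=0,1,\dots$. The fraction (1.1) converges to $X_0/(b_0X_{-1})$, understood as a limit if necessary, where $X_n=W_2X_n^{(1)}-W_1X_n^{(2)}$. Here $X_n^{(1)},X_n^{(2)}$ are normalized terminating ${}_{10}\phi_9$'s and $W_1,W_2$ are very well poised ${}_8\phi_7$'s.*

**Theorem B** (Masson [10], Gupta and Masson [6]). *A formula of the same kind holds for general $g$ and $h$, with pairs of non-terminating ${}_{10}\phi_9$'s in place of the terminating series.*

Spiridonov and Zhedanov [12] later found a terminating elliptic analogue. These results all concern the same shift. The shifts that preserve the balance form a lattice of type $E_7$, in which this one is a root. Every other non-zero lattice vector also gives a seven-parameter fraction of the form (1.1).

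Our purpose is to extend Theorems A and B to the whole lattice. Theorem 7 is a necessary and sufficient condition for convergence, valid for every shift and every parameter value at which the fraction is defined. Theorem 6 gives the values for generic parameters, and it allows the shift to vary arbitrarily from step to step. The behaviour can be quite different from that in Theorem B, as the following cases of Theorem 7 show.

| Image of $(a;b,c,d,e,f,g,h)$ | The continued fraction |
|---|---|
| $(aq;bq,cq,dq,eq,fq,g/q,h/q)$ | converges, generically with error $q^{3n^2/2+O(n)}$ |
| $(aq;bq,cq,dq,eq,f,g,h/q)$ | diverges exactly when $\lvert f\rvert=\lvert g\rvert$ and $f\ne g$ |
| $(aq;bq,cq,dq,eq,fq,gq,h/q^3)$ | always diverges, with two limit points |

Section 5 writes out one rapidly convergent fraction. It specializes to an expansion of Watson's product quotient that needs no termination condition.

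Several ideas are borrowed. Ebisu and Iwasaki [3] studied the continued fractions attached to general shifts of ${}_3F_2(1)$, for shifts in certain cones. The use of the Weyl group of $E_7$ to classify degenerations comes from van de Bult and Rains [1], and our Lemma 4 is closely related to their limits of the elliptic beta integral. Lemma 1 is a standard reduction for Jackson integrals (compare [8]). Lemma 2 is a basic form of the Casoratian of Rains and Spiridonov [11].

## 2. Contiguous relations

Fix $q$ with $0<|q|<1$ and a value of $\log q$. We use the notation of [4] with the base omitted, and put $\theta(x)=(x,q/x)_\infty$. Several arguments, or an exponent $\pm$, indicate a product. Recall that

$$\theta(q^kx)=(-x)^{-k}q^{-\binom k2}\theta(x).\tag{2.1}$$

Let

$$\mathbb T=\{t\in(\mathbb C^*)^8:\ t_1\cdots t_8=q^2\},\qquad \Lambda=\Big\{\lambda\in\mathbb Z^8\cup(\mathbb Z+\tfrac12)^8:\ \sum\lambda_j=0\Big\}.$$

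Write $tq^\lambda=(t_jq^{\lambda_j})_j$, and let $e_1,\dots,e_8$ be the unit vectors. Define

$$U(z)=U(z;t)=z^2\prod_{j=1}^8\frac{(qz/t_j)_\infty}{(t_jz)_\infty},\qquad S_j(t)=\sum_{z\in t_jq^{\mathbb Z}}(z^{-1}-z)U(z).$$

Then $S_1$ equals its term at $z=t_1$ multiplied by $\phi(t_1^2;t_1t_2,\dots,t_1t_8)$. The contiguous shifts of this series are exactly the maps $t\to tq^\lambda$ with $\lambda\in\Lambda$.

A *solution* is a function $J=\sum r_jS_j$ in which the $r_j$ are meromorphic on $\mathbb T$, invariant under $\Lambda$, and have sum zero. The pairs of ${}_{10}\phi_9$'s in [6] are the solutions $S_1-S_j$, divided by the first term of $S_1$.

**Lemma 1.** *There are rational functions $\xi_\lambda,\eta_\lambda$ on $\mathbb T$ with the following property. For each solution $J$ there is a function $J^*$ such that*

$$J(tq^\lambda)=\xi_\lambda(t)J(t)+\eta_\lambda(t)J^*(t)\qquad\text{for all }\lambda\in\Lambda.$$

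*Proof.* Put $x(z)=z+1/z$. Let $\mathcal R$ be the span, over the rational functions of $t$, of $1$ and

$$p_{jk}(z)=\frac1{x(z)-x(t_jq^{-k})}\qquad(1\le j\le8,\ k\ge1).$$

For $R\in\mathcal R$, let $\langle R\rangle$ be the result of inserting the factor $R(z)$ into each sum occurring in $J$. For general $t$, every pole met in the summation is cancelled by a zero of $U$.

If $\lambda\in\mathbb Z^8$, then $U(z;tq^\lambda)/U(z;t)=c\prod_j(t_jz^{\pm1})_{\lambda_j}$ with $c$ rational in $t$. This function belongs to $\mathcal R$. If $\lambda\notin\mathbb Z^8$, then

$$U(q^{1/2}z;tq^\lambda)=r(z)U(z;t),\qquad U(q^{-1/2}z;tq^\lambda)=r(1/z)U(z;t),$$

where $r(z)=cz^{-4}\prod_j(t_jz)_{\lambda_j+1/2}(t_j/z)_{\lambda_j-1/2}$. Summing the parts with $z^{-1}$ and with $z$ separately gives $J(tq^\lambda)=\langle R\rangle$, where

$$R(z)=q^{1/2}\,\frac{z^{-1}r(1/z)-zr(z)}{z^{-1}-z}\in\mathcal R.$$

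It remains to express each $\langle p_{jk}\rangle$ through $\langle1\rangle=J$ and $J^*:=\langle p_{11}\rangle$. The function $D(z)=z^{-4}\prod_j(1-t_jz)$ satisfies $U(z/q)D(z/q)=U(z)D(1/z)$. For $(j,k)\ne(1,1)$ put

$$\psi(y)=\frac1{\big(x(y)-x(t_1q^{-1/2})\big)\big(x(y)-x(t_jq^{1/2-k})\big)},\qquad R(z)=\frac{D(z)\psi(q^{1/2}z)-D(1/z)\psi(q^{-1/2}z)}{z^{-1}-z}.$$

Then $(z^{-1}-z)UR=V(z)-V(z/q)$, where $V(z)=U(z)D(z)\psi(q^{1/2}z)$ is holomorphic at $0$. Each of the eight sums telescopes to $V(0)$, so $\langle R\rangle=0$.

The same identity shows that $R$ is bounded at $0$. Its poles show that it is a combination of $1$, $p_{11}$, $p_{jk}$ and, if $k>1$, $p_{j,k-1}$. The coefficient of $p_{jk}$ is non-zero, so induction on $k$ finishes the proof. ∎

For the asymptotics we need solutions given by integrals. Put

$$A=q/t_8=t_1\cdots t_7/q,\qquad B=q/t_7,\qquad d\omega(z)=\frac{(q,z^{\pm2})_\infty\,dz}{4\pi iz},$$

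$$\Psi(t;u)=\oint\frac{(Az^{\pm1})_\infty\,\theta(uz^{\pm1})}{\prod_{j\le7}(t_jz^{\pm1})_\infty}\,d\omega,\tag{2.2}$$

$$F(t)=\prod_{i<j\le6}(t_it_j)_\infty\ \Psi(t;t_7)=\prod_{i<j\le6}(t_it_j)_\infty\oint\frac{(Az^{\pm1},Bz^{\pm1})_\infty}{\prod_{j\le6}(t_jz^{\pm1})_\infty}\,d\omega.\tag{2.3}$$

The contour is the unit circle when the parameters in the denominator lie in the unit disc, and we continue analytically. By the usual pinching argument (see [1, §§3–4]), $\Psi$ is holomorphic at each $(t_1,\dots,t_7)\in\mathbb C^7$ for which no $t_it_j$ with $i<j\le 7$ lies in $\{1,q^{-1},q^{-2},\dots\}$. Likewise the last member of (2.3) is entire in $t_1,\dots,t_6,A,B$. Its value at the origin is $1$.

The Weyl group $W$ of $\Lambda$ is generated by the permutations of the coordinates and the reflection $w_B$ in $\frac12(-1,-1,-1,1,1,1,1,-1)$. On $\mathbb T/\{\pm1\}$, the element $w_B$ multiplies $t_4,\dots,t_7$ by $(q/t_4t_5t_6t_7)^{1/2}$ and divides the other four coordinates by the same number. Thus $w(tq^\lambda)=(wt)q^{w\lambda}$.

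Apart from classical formulas in [4], we quote two results. The first is the integral form of Bailey's four-term transformation ([2]; [1, §3 and Proposition 4.1]):

$$F(w_Bt)=F(t).\tag{2.4}$$

The second is Gustafson's integral [7]. For $|t_j|<1$ and $\Pi=t_1\cdots t_7$, it reads

$$\frac12\oint\!\!\oint(z_1^{\pm1}z_2^{\pm1})_\infty\prod_{k=1}^2\frac{(\Pi z_k^{\pm1})_\infty\,d\omega(z_k)}{\prod_{j\le7}(t_jz_k^{\pm1})_\infty}=\frac{\prod_{j\le7}(\Pi/t_j)_\infty}{\prod_{i<j\le7}(t_it_j)_\infty}.\tag{2.5}$$

**Lemma 2.** *Let $j\le6$ and $t'=tq^{e_7-e_j}$. Let $\hat t$ be $(t_1,\dots,t_7)$ with $t_j$ replaced by $t_j/q$. Then*

$$\Psi(t;u)\Psi(t';u')-\Psi(t;u')\Psi(t';u)=(t_7-\hat t_j)(1-\hat t_jt_7)\,u'\theta(uu',u/u')\,\frac{\prod_{i\le7}(A/\hat t_i)_\infty}{\prod_{i<k\le7}(\hat t_i\hat t_k)_\infty}.\tag{2.6}$$

*Here $A/\hat t_i$ means the product of the other six entries of $\hat t$.*

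*Proof.* Write $\ell_a(z)=(1-az)(1-a/z)$. The integrands of $\Psi(t;u)$ and $\Psi(t';u)$ are the one-variable weight of (2.5) at $\hat t$, multiplied by $\ell_{\hat t_j}\theta(uz^{\pm1})$ and $\ell_{t_7}\theta(uz^{\pm1})$ respectively. Hence the left side of (2.6) is half the double integral of the product of

$$\ell_{\hat t_j}(z_1)\ell_{t_7}(z_2)-\ell_{\hat t_j}(z_2)\ell_{t_7}(z_1)=(t_7-\hat t_j)(1-\hat t_jt_7)\big(x(z_1)-x(z_2)\big)$$

and

$$\theta(uz_1^{\pm1},u'z_2^{\pm1})-\theta(uz_2^{\pm1},u'z_1^{\pm1})=u'\theta(uu',u/u')\,z_1^{-1}\theta(z_1z_2^{\pm1}).$$

Since $\big(x(z_1)-x(z_2)\big)z_1^{-1}\theta(z_1z_2^{\pm1})=(z_1^{\pm1}z_2^{\pm1})_\infty$, formula (2.5) applies. ∎

All the continued fractions will be evaluated in terms of the single function

$$\sigma(t)=\frac{\theta(t_6t_5^{\pm1})\,\Psi(t;t_7)}{\theta(t_7t_5^{\pm1})\,\Psi(t;t_6)}=H(t)\frac{F(t)}{\tilde F(t)}.\tag{2.7}$$

Here $\tilde F$ is $F$ with $t_6$ and $t_7$ interchanged, and

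$$H(t)=\frac{\theta(t_6/t_5)\,(q/t_5t_6)_\infty}{\theta(t_7/t_5)\,(q/t_5t_7)_\infty}\prod_{i\le4}\frac{(t_it_7)_\infty}{(t_it_6)_\infty}.\tag{2.8}$$

It follows from (2.1) that

$$\sigma(tq^\lambda)=\frac{\theta(t_6t_5^{\pm1})\,\Psi(tq^\lambda;t_7)}{\theta(t_7t_5^{\pm1})\,\Psi(tq^\lambda;t_6)}\qquad(\lambda\in\Lambda\cap\mathbb Z^8).\tag{2.9}$$

Call $t$ *generic* if none of the numbers $t_it_j$, $t_i/t_j$, $t_it_jt_kt_l$ with distinct indices lies in $q^{\mathbb Z}$. Both $W$ and $\Lambda$ preserve this condition. By (2.6), (2.9) and the symmetry of $\Psi$ in $t_1,\dots,t_7$, the function $\sigma$ is a holomorphic map from the generic set to $\hat{\mathbb C}$, and on that set

$$\sigma(tq^{e_i-e_j})\ne\sigma(t)\qquad(i\ne j,\ i,j\le7).\tag{2.10}$$

**Lemma 3.** (a) *The function $\sigma$ is a quotient $J'/J''$ of two solutions.*

(b) *For generic $t$ and $w\in W$, a single Möbius transformation takes $\sigma(tq^\lambda)$ to $\sigma(w(tq^\lambda))$ for all $\lambda\in\Lambda$.*

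(c) *If $\lambda\ne\mu$, then $[\lambda,\mu]:=\xi_\lambda\eta_\mu-\xi_\mu\eta_\lambda$ is not identically zero.*

*Proof.* (a) The integrand of (2.2) is a constant times $(z^{-1}-z)U(z)E(z)\,dz/z$, where

$$E(z)=\frac{\theta(z^{-2},t_8z,uz^{\pm1})}{z\prod_{j\le7}\theta(t_j/z)}=E(qz).$$

Since $(z^{-1}-z)U=O(z)$, we may shrink the contour to $0$. This gives $\Psi=\frac12(q)_\infty\sum_{j\le 7}r_jS_j$, where $r_j$ is the residue of $E\,dz/z$ at $t_j$. These residues sum to zero.

Take $u=t_7$ or $u=t_6$. The shift $t\to tq^\lambda$ translates the divisor of $E$ on $\mathbb C^*/q^{\mathbb Z}$ by $q^{\lambda_1}$, so the ratios $r_j/r_5$ are invariant under $\Lambda$. Also $r_5/\theta(ut_5^{\pm1})$ does not depend on $u$. We may therefore take $J'$ and $J''$ to be $\sum(r_j/r_5)S_j$ for these two values of $u$.

(b) By (a), Lemma 1 and (2.10), $\sigma(tq^\lambda)$ is a non-degenerate Möbius function of $\xi_\lambda:\eta_\lambda$ for a dense set of $t$. If $w$ is a transposition, $\sigma\circ w$ is again a quotient of two solutions, so (b) holds on a dense set.

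Choose three indices $i,j,k\le7$ fixed by $w$. By (2.10), both $\sigma$ and $\sigma\circ w$ take three distinct values at $t$, $tq^{e_j-e_i}$ and $tq^{e_k-e_i}$. These values determine the Möbius transformation, which therefore extends continuously to every generic $t$.

The remaining generator $w_B$ fixes $\sigma$. Indeed, it fixes $F$ and $\tilde F$ by (2.4). In (2.8) it exchanges $t_4t_7$ with $q/t_5t_6$ and $t_4t_6$ with $q/t_5t_7$, and it fixes the other arguments.

(c) If $[\lambda,\mu]\equiv0$, then $\lambda-\mu$ is a period of $\sigma$. By (b) the periods form a $W$-stable group, which must then contain a non-zero multiple of every root. Regard $t_1,\dots,t_7$ as the independent variables. Then $\sigma$ is meromorphic at $t_1=0$ and invariant under some map $t_1\to q^Nt_1$ with $N\ne0$, so it does not depend on $t_1$. For the same reason it does not depend on $t_2$. This contradicts (2.10). ∎

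A *path* is a sequence $\lambda^{(-1)},\lambda^{(0)},\lambda^{(1)},\dots$ in $\Lambda$ in which any three consecutive terms are distinct. Write $[m,n]=[\lambda^{(m)},\lambda^{(n)}]$ and $\sigma_n=\sigma(tq^{\lambda^{(n)}})$. For every solution $J$, the sequence $X_n=J(tq^{\lambda^{(n)}})$ satisfies the recurrence (1.1) with

$$a_n=\frac{[n-1,n+1]}{[n-1,n]},\qquad b_n=\frac{[n,n+1]}{[n-1,n]}.$$

Multiplying the fraction in (1.1) by $a_0$ gives a form that does not depend on the normalization of $X_n$:

$$K=\frac1{1-}\ \frac{c_1}{1-}\ \frac{c_2}{1-\cdots},\qquad c_n=\frac{b_n}{a_{n-1}a_n}=\frac{(\sigma_{n+1}-\sigma_n)(\sigma_{n-1}-\sigma_{n-2})}{(\sigma_{n+1}-\sigma_{n-1})(\sigma_n-\sigma_{n-2})}.\tag{2.11}$$

The $c_n$ are rational functions of $t$. We say that $K$ is *defined* at $t$ if they are all regular and non-zero there. Convergence and errors always refer to the chordal metric on $\hat{\mathbb C}$.

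Call $t$ *admissible* if it is generic and any three consecutive $\sigma_n$ are distinct. This excludes only countably many hypersurfaces. The approximants $K_{-1}=\infty$, $K_0=0$, $K_1=1,\dots$ have the same consecutive cross-ratios $c_n$ as the $\sigma_n$. So for admissible $t$,

$$K_n=M(\sigma_n),\qquad M(\zeta)=\frac{(\zeta-\sigma_0)(\sigma_1-\sigma_{-1})}{(\zeta-\sigma_{-1})(\sigma_1-\sigma_0)}.\tag{2.12}$$

By Lemma 3(b), applying the same element of $W$ to $t$ and to the path leaves $K$ unchanged.

## 3. Asymptotics and the value of the continued fraction

Every $W$-orbit in $\Lambda$ has exactly one point in the chamber

$$C=\{\mu:\ \mu_1\ge\dots\ge\mu_7,\ \ \mu_4+\mu_5+\mu_6+\mu_7\ge0\}.$$

Let $C^-$ be the part of $C$ where $\beta:=-\mu_7\ge0$. On $C^-$ we have

$$\mu_4+\mu_6\ge0,\qquad\mu_4\ge\beta/3.\tag{3.1}$$

In this section $\mu\in\Lambda$, $s=tq^\mu$ and $x_\pm=\max(0,\pm x)$. Implied constants may depend on $t$ and $q$. We shall need the entire function

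$$L(x,y)=\sum_{k\ge0}\frac{(-y)^kq^{\binom k2}(xq^k)_\infty}{(q)_k},\qquad L(0,y)=(y)_\infty.$$

**Lemma 4.** *For every $t\in\mathbb T$, uniformly for $\mu\in C^-$,*

$$F(s)=L(qs_5/s_7,\,qs_6/s_7)+O(|q|^{\beta/3}).$$

*In particular $F(s)$ is bounded. For each $\mu\in C^-$, the function $F(tx^{2\mu})$ is holomorphic in $(t,x)\in\mathbb T\times\mathbb C$.*

*Proof.* Expand $F$ as an absolutely convergent Laurent series in $t_1,\dots,t_7$, and let $t^m$ be a monomial that occurs. Since $F$ is a power series in $t_1,\dots,t_6,A,B$, the pairing $\langle m,\alpha\rangle$ is non-negative for $\alpha=e_j-e_7$ and $\alpha=e_j-e_8$, $j\le6$.

For $j\le5$, let $h_j$ have entries $-\frac12$ in the places $j,6,7,8$ and $\frac12$ elsewhere. Then $h_5=w_B(e_4-e_8)$. By (2.4) and the symmetry of $F$ in $t_1,\dots,t_6$, we also have $\langle m,h_j\rangle\ge0$. Put

$$\begin{aligned}
\nu_1&=\tfrac12(1,1,1,1,1,1,-3,-3)=\tfrac14\textstyle\sum_{j\le6}\big((e_j-e_7)+(e_j-e_8)\big),\\
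\nu_2&=\tfrac12(1,1,1,1,1,-1,-1,-3)=h_j+(e_j-e_8)\qquad\text{for each }j\le5,\\
\nu_3&=\tfrac12(3,3,3,3,-1,-1,-1,-9)=h_5+\textstyle\sum_{j\le4}(e_j-e_8).
\end{aligned}$$

These decompositions show that $\langle m,\nu_i\rangle\ge0$. They also show that $m\perp\nu_1$ or $m\perp\nu_2$ forces $m\perp\nu_3$.

Starting from $\mu$, subtract a real multiple of $\nu_1$ until $\mu_7=0$ or $\mu_6=\mu_7$. Next subtract a multiple of $\nu_2$ until $\mu_7=0$ or $\mu_5=\mu_6$. Finally subtract a multiple of $\nu_3$ until $\mu_7=0$. None of these steps changes $\mu_4+\dots+\mu_7$ or leaves $C^-$. Hence

$$\mu=\delta_1\nu_1+\delta_2\nu_2+\delta_3\nu_3+\sum_{j\le6}\mu_j'(e_j-e_8),\qquad 3\delta_1+\delta_2+\delta_3=2\beta,$$

with non-negative coefficients. Thus $\langle m,\mu\rangle\ge0$, which gives the last assertion. Moreover $\langle m,\mu\rangle\ge\beta/3$ unless $m\perp\nu_3$.

To sum the terms with $m\perp\nu_3$, first set $t_1=\dots=t_4=A=0$. The $q$-Gauss sum gives, for $|B/t_5|<1$,

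$$(Bz^{\pm1})_\infty=(Bt_5,B/t_5)_\infty\sum_k\frac{(t_5z^{\pm1})_k}{(q,Bt_5)_k}(B/t_5)^k.$$

Also $\oint d\omega/(az^{\pm1},bz^{\pm1})_\infty=1/(ab)_\infty$, by the Askey–Wilson integral. So $F$ becomes

$$(B/t_5)_\infty\sum_k\frac{(t_5t_6)_k(Bt_5q^k)_\infty}{(q)_k}(B/t_5)^k.$$

To keep only the terms with $m\perp h_5$, replace $(t_5,t_6,B)$ by $(t_5/\varepsilon,t_6/\varepsilon,B\varepsilon)$ and let $\varepsilon\to0$. By dominated convergence the limit is $L(Bt_5,Bt_6)$. ∎

If $\mu_6-\mu_7$ is held fixed, interchanging $s_6$ and $s_7$ amounts to a fixed change of $t$. In that case Lemma 4 also describes $\tilde F(s)$. To handle $\tilde F$ when $\mu_6-\mu_7\to\infty$, we write $\sigma=\Gamma F/N$, where

$$\Gamma(t)=\frac{\theta(t_6t_5^{\pm1})}{\theta(t_7t_5^{\pm1},t_6t_7^{\pm1})}\ \frac{\prod_{i\le6}(t_it_7)_\infty}{\prod_{i<j\le6}(t_it_j)_\infty},\tag{3.2}$$

$$N(t)=\frac{\prod_{i\le6}(t_it_7)_\infty}{\theta(t_6t_7^{\pm1})}\,\Psi(t;t_6)=\frac{\tilde F(t)}{\theta(t_6/t_7)\,(q/t_6t_7)_\infty\prod_{i<j\le5}(t_it_j)_\infty}.\tag{3.3}$$

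**Lemma 5.** *Let $t$ be generic and $\mu\in C^-$. Put*

$$m(\mu)=\min(\mu_5-\mu_7,\,-2\mu_7),\qquad d=\min(\mu_6-\mu_7,\,-\mu_7).$$

(a) *If $\mu_6-\mu_7$ is held fixed and $y=s_6/s_7$, then $|H(s)|\asymp|y|^{m(\mu)}$.*

(b) *$N(s)$ is bounded. As $d\to\infty$, we have $N(s)\to1$ and $\Gamma(s)=O(|q|^{d^2/7})$.*

*Proof.* We use two elementary facts. If $c,cy\notin q^{\mathbb Z}$, then uniformly for $k\in\mathbb Z$,

$$1/(cq^k)_\infty=O(1),\qquad|(cyq^k)_\infty/(cq^k)_\infty|\asymp|y|^{k_-}.$$

(a) In (2.8), the theta quotient has size $|y|^{\mu_5-\mu_7}$, and the next quotient has size $|y|^{-(\mu_5+\mu_7)_+}$. The product over $i\le4$ has size $1$, by (3.1).

(b) We first show that $N(s)$ is bounded on each set $d\le D$. If $\mu_6-\mu_7\le D$, this follows from the second form in (3.3) and Lemma 4.

If $\beta\le D$, use the first form. The quotient $\Psi(s;u)/\theta(us_7^{\pm1})$ is invariant under $u\to qu$, so $u=s_6$ may be replaced by $t_6$ or $q^{1/2}t_6$. The point $(s_1,\dots,s_7)$ stays in a compact set on which $\Psi$ is holomorphic, and $s_7$ takes finitely many values. So $N(s)$ is bounded here too.

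Next put $u=t_6$ and $u'=t_7$ in (2.6), and use (2.1), (2.3) and (3.3). With $t'=tq^{e_7-e_j}$, the result is

$$N(t)F(t')-\epsilon_j(t)N(t')F(t)=\Big(1-\frac{t_j}{qt_7}\Big)\prod_{i\le7}(A/\hat t_i)_\infty,\tag{3.4}$$

where

$$\epsilon_j(t)=\frac{\Gamma(t)}{\Gamma(t')}=\frac1{qt_7^4}\prod_{i\le6,\ i\ne j}(1-t_it_7)(1-t_it_j/q).$$

We apply this at $s$, with $j$ chosen so that $\mu_j=\mu_1$. The right side of (3.4) tends to $1$ as $\beta\to\infty$, because $\mu_1-\mu_7\ge\beta$ and $\mu_2+\dots+\mu_7\ge2\beta/3$.

Put $k_i=(\beta-\mu_i)_+$. By (3.1), $\epsilon_j(s)=O(|q|^{e})$ with $e=4\beta-k_2-\dots-k_6$. There are two cases.

- If $\mu_4\ge\beta$, then $e=(2\beta-k_5)+(2\beta-k_6)\ge2d$.
- If $\mu_4<\beta$, then $k_4+k_5+k_6\le2\beta$ and $k_2\le k_3\le k_4\le2\beta/3$, so $e\ge2\beta/3$.

In both cases

$$\epsilon_j(s)=O(|q|^{2d/3}).\tag{3.5}$$

Now let $j$ be the largest index $\le6$ with $\mu_j=\mu_1$. If $d\ge2$, the step $\mu\to\mu+e_7-e_j$ stays in $C^-$ and lowers $d$ by at least $1$ and at most $2$. By Lemma 4, (3.4) and (3.5),

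$$N(s)=1+o(1)+o(1)N(s')\qquad(d\to\infty).$$

Hence $|N(s)|\le2+\frac12|N(s')|$ whenever $d$ exceeds a suitable integer $D$. Induction on $d$ shows that $N(s)$ is bounded, and the last display then gives $N(s)\to1$.

For $\Gamma$, repeat the same step until $d\le D$. At the final point, either $\beta\le D$ or $\mu_6-\mu_7\in\{D-1,D\}$. In the first case $\Gamma$ is bounded, since the theta quotient in (3.2) takes finitely many values. In the second case $\Gamma=HN/\tilde F=O(H)$. This is bounded by (a), provided $D$ is so large that $|y|<1$.

We may also assume that $|\epsilon_j|\le1$ for $d>D$. Multiplying the estimates (3.5) along the descent then gives $|\Gamma(s)|\le|q|^{d^2/6-O(d)}$. ∎

**Theorem 6.** *Let $\lambda^{(n)}$ be any path tending to infinity, and let $t$ be admissible. Every subsequence has a further subsequence along which, for a fixed $w\in W$, the points $\mu=w\lambda^{(n)}$ lie in $C$ and are of one of the four kinds below.*

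*Replace $t$ and the path by their images under $w$, and put $s=tq^\mu$. Along any such subsequence $K_n=M(\sigma(s))$, with $M$ as in (2.12), and $\sigma(s)$ behaves as follows.*

(i) *If $\mu_7\to-\infty$ and $\mu_6-\mu_7\to\infty$, then $\sigma(s)\sim\Gamma(s)\to0$.*

(ii) *If $\mu_7\to-\infty$, $\mu_5-\mu_7\to\infty$ and $y=s_6/s_7$ is constant, then*

$$\sigma(s)\sim\frac{(qy)_\infty}{(q/y)_\infty}H(s),\qquad|\sigma(s)|\asymp|y|^{m(\mu)}.$$

*The limit is $0$ if $|y|<1$ and $\infty$ if $|y|>1$.*

(iii) *If $\mu_7\to-\infty$ while $\mu_5-\mu_7$ and $\mu_6-\mu_7$ are constant, then*

$$\sigma(s)\to\frac{\theta(s_6/s_5)\,L(qs_5/s_7,\,qs_6/s_7)}{\theta(s_7/s_5)\,L(qs_5/s_6,\,qs_7/s_6)}.$$

(iv) *Let $1\le k\le7$. Suppose that $\mu_1,\dots,\mu_k\to\infty$, that $\mu_{k+1},\dots,\mu_7$ are constant, and that $\mu$ stays in one coset of $\mathbb Z^8$. Put $s^*=(0,\dots,0,s_{k+1},\dots,s_7)$. If $\mu\in\mathbb Z^8$, then*

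$$\sigma(s)\to\frac{\theta(t_6t_5^{\pm1})\,\Psi(s^*;t_7)}{\theta(t_7t_5^{\pm1})\,\Psi(s^*;t_6)}.$$

*Otherwise the same holds with the displayed $t_5,t_6,t_7$ multiplied by $q^{1/2}$. For $k=7$ one has*

$$\Psi(0;u)=(-q)_\infty\,\theta(iu,-iu).\tag{3.6}$$

*None of the quotients in* (iii) *and* (iv) *is of the form $0/0$.*

*Proof.* The group $W$ is finite, and every sequence in $\frac12\mathbb Z$ has a subsequence that is constant or tends to $\pm\infty$. This gives the first assertion. Cases (i) and (ii) follow from Lemmas 4 and 5.

In case (iii) we have $\mu_4+\mu_7\ge-\mu_5-\mu_6\to\infty$. Hence $H(s)\to\theta(s_6/s_5)/\theta(s_7/s_5)$, and Lemma 4 gives the limits of $F(s)$ and $\tilde F(s)$. Take $j=1$ in (3.4). Its right side tends to $1$, while $F(s')$, $N(s')$, $\epsilon_1(s)$ and $N(s)/\tilde F(s)$ are bounded. So the two limits cannot both vanish.

In case (iv), the formula follows from (2.9) and the continuity of $\Psi$ at $s^*$. For $k\le6$, the right side of (2.6) at $s^*$, with $j=1$, is non-zero for the two values of $u$ in question. So the two values of $\Psi$ do not both vanish.

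For $k=7$, the triple product identity shows that the even part of $\theta(uz^{\pm1})$ in $z$ is

$$(q)_\infty^{-2}\sum_lq^{l^2-l}u^{2l}\ \sum_jq^{j^2}z^{2j}.$$

It also gives $(q,z^{\pm2})_\infty=(1-z^{-2})\sum_j(-1)^jq^{\binom j2}z^{2j}$. Therefore

$$\oint\sum_jq^{j^2}z^{2j}\,d\omega=\sum_j(-1)^jq^{(3j^2-j)/2}=(q)_\infty,$$

and (3.6) follows. The two values of (3.6) can both vanish only if $t_6t_7$ or $t_6/t_7$ lies in $q^{\mathbb Z}$, which is excluded. ∎

Thus every limit point of the approximants is the image under $M$ of one of the listed values, except in case (ii) with $|y|=1$. In that case the limit points are determined by the explicit product $H(s)$.

## 4. Fixed shifts and the exceptional cases

We now take $\lambda^{(n)}=nv$ with $0\ne v\in\Lambda$, and drop the assumption that $t$ is generic. After applying an element of $W$ to both $v$ and $t$, we may assume that $v\in C$.

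**Theorem 7.** *Let $0\ne v\in C\cap\Lambda$, and let $t\in\mathbb T$ be any point at which $K$ is defined. Then $K$ converges except in the following two cases, in which it diverges.*

(E1) *$v_5>v_6=v_7$, $v_7<0$, and the number $\rho=(t_6/t_7)^{m(v)}$ satisfies $|\rho|=1$, $\rho\ne1$.*

(E2) *$v_7>0$ and $v\notin\mathbb Z^8$. Here the even and odd approximants converge to different limits.*

*For admissible $t$ the limits are given by Theorem 6. If moreover $v_7<\min(0,v_6)$, then the error of $K_n$ is $|q|^{\kappa n^2+O(n)}$, where*

$$\kappa=2v_7^2+\tfrac12(v_5+v_6)_-^2-\tfrac12\sum_{i\le6}(v_i+v_7)_-^2>0.\tag{4.1}$$

*Proof.* Choose a curve $t(\varepsilon)=(t_je^{\varepsilon\alpha_j})_j$ in $\mathbb T$ for which $t(1)$ is admissible. Then $t(\varepsilon)$ is admissible for all but countably many $\varepsilon$, and we let $\varepsilon\to0$ through admissible values. We use the following observation.

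($*$) *Suppose that $(z_n(\varepsilon))_{n\ge n_0}$ is a Möbius image of the sequence $(\sigma_n)$ at $t(\varepsilon)$. Suppose also that $z_n(\varepsilon)\to z_n$ for each $n$, and that $z_n\ne z_{n+1}$ for all large $n$. Then $(z_n)$ is a Möbius image of $(K_n(t))$.*

To prove this, write $z_n(\varepsilon)=M_\varepsilon K_n(t(\varepsilon))$ with matrices $M_\varepsilon$ of norm one. Let $M_0$ be a limit point of these matrices. Since $K$ is defined at $t$, we have $K_n(t(\varepsilon))\to K_n(t)$, and any three consecutive $K_n(t)$ are distinct. If $M_0$ had rank one, $z_n$ would take one fixed value whenever $K_n(t)$ is not the point of $\hat{\mathbb C}$ given by the kernel of $M_0$. Then $z_n=z_{n+1}$ infinitely often, a contradiction. So $M_0$ is invertible, and ($*$) follows.

*Case (E2).* Put

$$G(z;t)=\frac{\theta(t_6t_5^{\pm1},t_7z^{\pm1})}{\theta(t_7t_5^{\pm1},t_6z^{\pm1})},\qquad\wp(z)=\frac{\theta(uz^{\pm1})}{\theta(u'z^{\pm1})},\qquad\chi(t)=\frac{\Psi(t;u)}{\Psi(t;u')},$$

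where $u,u'$ are fixed and $uu',u/u'\notin q^{\mathbb Z}$. The functions $\theta(uz^{\pm1})$ span a space of dimension two. Hence, for generic $t$, the Möbius transformation taking $\wp(z)$ to $G(z;t)$ takes $\chi(t)$ to $\sigma(t)$.

Comparing divisors and normalizations gives $G(z;tq^{nv})=G(q^{n/2}z;t)$. Also $\wp(q^{1/2}z)=T\wp(z)$ for a fixed Möbius involution $T$. Therefore $z_n(\varepsilon)=T^n\chi(t(\varepsilon)q^{nv})$ is a Möbius image of $\sigma_n$.

By (3.6), $z_n(\varepsilon)$ is continuous at $\varepsilon=0$ for large $n$, and $z_n$ tends to $\wp(i)$ for even $n$ and to $\wp(iq^{1/2})$ for odd $n$. These values differ, because $\wp$ has order two, $\wp(z)=\wp(1/z)$, and $iq^{1/2}\notin\pm iq^{\mathbb Z}$. Now ($*$) gives the assertion.

*All other cases.* Put $\tau_n=1/\sigma_n$, evaluated at $t(\varepsilon)$. We claim that for large $n$,

$$\tau_{n+1}-\tau_n=q^{-\kappa n^2}\rho(\varepsilon)^{-n}\,\Sigma(\varepsilon,q^{n/2}).\tag{4.2}$$

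Here $\kappa\ge0$, $\rho(\varepsilon)$ is holomorphic and non-zero, and $\Sigma(\varepsilon,x)$ is meromorphic near $(0,0)$. Admissibility ensures that $\Sigma\not\equiv0$. In checking (4.2), a product $(cq^{kn})_\infty$ with $k<0$ is always rewritten as $\theta(cq^{kn})/(q^{1-kn}/c)_\infty$ and reduced by (2.1).

1. Let $v_7\ge0$ and $v\in\mathbb Z^8$. Then (2.9) gives (4.2) with $\kappa=0$ and $\rho=1$.

2. Let $v_6=v_7<0$. Formula (2.8) gives
$$H(t(\varepsilon)q^{nv})=\rho(\varepsilon)^nH_0(\varepsilon)H_1(\varepsilon,q^{n/2}),\qquad\rho=(t_6/t_7)^{m(v)},$$
where $H_0$ is meromorphic, $H_1$ is holomorphic near $(0,0)$, and $H_1(\varepsilon,0)=1$. With Lemma 4 this proves (4.2) with $\kappa=0$. If $\rho(0)\notin q^{\mathbb Z}$, then $v_5>v_7$ and $y=t_6/t_7\notin q^{\mathbb Z}$. In that event $H_0\Sigma$ is holomorphic at $(0,0)$, with value
$$(\rho(0)^{-1}-1)\,(q/y)_\infty/(qy)_\infty\ne0.\tag{4.3}$$

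3. Let $v_7<\min(0,v_6)$. By Lemmas 1 and 3(a), the function
$$\big(1/\sigma(tq^\lambda)-1/\sigma(t)\big)J'(t)J'(tq^\lambda)$$
is $[0,\lambda]$ times a function independent of $\lambda$. The proof of Lemma 3(a) shows that each shift multiplies $J'/F$ by a rational function. Comparison with the case $\lambda=e_7-e_1$, which is (3.4), gives
$$\frac1{\sigma(tq^v)}-\frac1{\sigma(t)}=\frac{R(t)\prod_{i\le7}(A/t_i)_\infty}{\Gamma(t)F(t)F(tq^v)},$$
where $R$ is rational and regular at generic points. Lemma 4 and (3.2) now give (4.2), with $\kappa$ as in (4.1). For generic $t$ the same computation gives $|\Gamma(tq^{nv})|=|q|^{\kappa n^2+O(n)}$. So $\kappa>0$ by Lemma 5(b), and the error estimate follows from Theorem 6(i).

Let $l$ be the order of $\Sigma$ along $\varepsilon=0$. For large $n_0$, put $z_n(\varepsilon)=\varepsilon^{-l}(\tau_n-\tau_{n_0})$. By (4.2) the limits $z_n$ exist, and

$$z_{n+1}-z_n=c\,q^{-\kappa n^2}\zeta^n\big(1+O(q^{n/2})\big),\qquad\zeta=q^{k/2}/\rho(0),$$

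for some $c\ne0$ and $k\in\mathbb Z$. Thus ($*$) applies.

The sequence $z_n$ converges in $\hat{\mathbb C}$ unless $\kappa=0$, $|\zeta|=1$ and $\zeta\ne1$. In that event it is bounded and divergent. The event cannot occur if $\rho(0)\in q^{\mathbb Z}$. If $\kappa=0$ and $\rho(0)\notin q^{\mathbb Z}$, then (4.3) gives $k=0$, so the event is exactly (E1). ∎

With $a=t_1^2$ and $(b,\dots,h)=(t_1t_2,\dots,t_1t_8)$, the three shifts in the table of Section 1 are $\nu_1$, $\nu_2$ and $\frac12(1,\dots,1,-7)$.

## 5. A rapidly convergent case and Watson's product

In this section we write $F=F(t_1,\dots,t_6;A,B)$, where $AB=t_1\cdots t_6\ne0$. A subscript $n$ denotes the result of applying $n$ times the substitution

$$(t_1,\dots,t_6;A,B)\to(t_2,\dots,t_6,qt_1;B,qA).$$

Six applications make up the shift $2\nu_1$, which is of kind (i). Put $F_0=F$ and

$$\begin{aligned}
p_0&=1-Bt_2,\\
r_0&=\frac{1-A/t_2}{A-B}\Big[A(1-At_1)(1-At_2)\prod_{j=3}^6(1-B/t_j)-B(1-Bt_1)(1-Bt_2)\prod_{j=3}^6(1-A/t_j)\Big],\\
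d_0&=\frac A{t_2}(1-At_1)(1-AB)(1-qt_1t_2)\prod_{j=3}^6(1-t_2t_j)(1-B/t_j).
\end{aligned}$$

The bracket is divisible by $A-B$, so the case $A=B$ is allowed.

**Corollary 8.** *If no $p_n$ or $d_n$ vanishes, then*

$$p_0\,\frac{F_0}{F_1}=r_0+\frac{d_0p_1}{r_1+}\ \frac{d_1p_2}{r_2+}\ \frac{d_2p_3}{r_3+\cdots},\tag{5.1}$$

*and the error of the $n$th approximant is $|q|^{n^2/6+O(n)}$.*

*Proof.* Let $F'=F(qt_1,t_2,\dots,t_6;A,qB)$. Insert into (2.3) the linear relation between $\ell_A$, $\ell_B$ and $\ell_{t_2}$. This gives

$$(t_2-B)(1-Bt_2)F'=(t_2-A)(1-At_2)F_1+(A-B)(1-AB)(1-qt_1t_2)\prod_{j=3}^6(1-t_2t_j)\,F_2.\tag{5.2}$$

For a second relation, take the $t_j$ small and put

$$\Omega(z)=\frac{(z^{\pm2},Az^{\pm1},Bz^{\pm1})_\infty}{(qt_1z^{\pm1})_\infty\prod_{j=2}^6(t_jz^{\pm1})_\infty},\qquad\varphi(z)=\frac{\prod_{j=2}^6(1-t_jz)}{(1-z^2)(z-t_1)(1-Az)(1-Bz)}.$$

The product $\varphi\Omega$ is holomorphic for $1\le|z|\le|q|^{-1}$ and changes sign under $z\to1/(qz)$. Hence $\oint\big(\varphi(z)+\varphi(1/z)\big)\Omega\,dz/z=0$.

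The balancing condition gives $\varphi(0)+\varphi(\infty)=0$. So $\varphi(z)+\varphi(1/z)$ is a combination of $1/\ell_{t_1}$, $1/\ell_A$ and $1/\ell_B$. The residues at $z=t_1,\,1/A,\,1/B$ give the coefficients, and we obtain

$$(A-B)F_0=A(1-At_1)\prod_{j=2}^6(1-B/t_j)\,F'-B(1-Bt_1)\prod_{j=2}^6(1-A/t_j)\,F_1.\tag{5.3}$$

This extends to all parameters by analytic continuation. Eliminating $F'$ from (5.2) and (5.3) yields

$$p_nF_n=r_nF_{n+1}+d_nF_{n+2}.$$

As $n\to\infty$, we have $F_n\to1$, $p_n\to1$ and $|d_n|\asymp|q|^{n/3}$. The Casoratian of $F_n$ and an independent solution $Y_n$ of this recurrence is multiplied by $-p_n/d_n$ at each step. Therefore $|Y_n/F_n|=|q|^{-n^2/6+O(n)}$. So $F_n$ is minimal, and Pincherle's theorem [9] gives (5.1) with the stated error. ∎

In base $q$, Watson's products are defined by

$$\frac1{\mathcal P}=\prod_{\text{even}}(q^{1/2}\alpha\beta^{\pm1}\gamma^{\pm1}\delta^{\pm1}\epsilon^{\pm1})_\infty,\qquad\frac1{\mathcal Q}=\prod_{\text{odd}}(q^{1/2}\alpha\beta^{\pm1}\gamma^{\pm1}\delta^{\pm1}\epsilon^{\pm1})_\infty.$$

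Each product has eight factors, one for each choice of signs with the indicated parity of minus signs. Watson's fraction for $(\mathcal P-\mathcal Q)/(\mathcal P+\mathcal Q)$ is required to terminate, and its non-terminating value involves ${}_8\phi_7$'s [5, Corollary 7]. The fraction (5.1) represents $\mathcal Q/\mathcal P$ with all five parameters free.

**Corollary 9.** *Let $A=q^{1/2}\alpha\beta$, $B=q^{1/2}\alpha/\beta$ and*

$$(t_1,\dots,t_6)=\Big(\frac Bq,\ q\gamma\delta\epsilon,\ \frac\gamma{\delta\epsilon},\ \frac\delta{\gamma\epsilon},\ \frac\epsilon{\gamma\delta},\ A\Big).$$

*No $p_n$ or $d_n$ vanishes identically. Wherever they are all non-zero and the quotients below are finite,*

$$\frac{\mathcal Q}{\mathcal P}=\frac{1-At_2/q}{(1-\alpha^2)(1-Bt_2)(1-Bt_2/q)(1-B/t_2)\prod_{j=3}^5(1-A/t_j)}\Big(r_0+\frac{d_0p_1}{r_1+}\ \frac{d_1p_2}{r_2+\cdots}\Big).$$

*Proof.* Only a factor arising from $1-B/t_j$ could vanish identically. This would need $q^kB$ to meet $q^{k+1}t_1$ in $d_{2k}$, or $q^{k+1}A$ to meet $q^{k+1}t_6$ in $d_{2k+1}$. But $q^{k+1}t_j$ first appears after $6k+j$ substitutions, so neither happens.

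Since $A=t_6$ and $B=qt_1$, both $F_0$ and $F_1$ reduce to the Nassrallah–Rahman integral [4, §6.4]:

$$F_0=\prod_{j=1}^5(At_j,B/t_j)_\infty,\qquad F_1=\prod_{j=2}^6(Bt_j,qA/t_j)_\infty.$$

On the other hand,

$$\frac{\mathcal Q}{\mathcal P}=\prod_x\frac{(Ax,B/x)_\infty}{(Bx,A/x)_\infty},\qquad x=t_2/q,\ t_3,\ t_4,\ t_5.$$

Substituting these formulas into (5.1) gives the result. ∎

*Remarks.*

1) The shift of Theorems A and B is $v=e_1-e_8$, with $a=t_7^2$, $g=t_1t_7$ and $h=t_7t_8$. It is the case $k=1$ of Theorem 6(iv), and the value is $M(\sigma|_{t_1=0})$. The parameters of Theorem A are not generic. However, for general values of its free parameters, varying $t_1$ with $t_1t_8$ fixed makes them generic, and $\sigma$ is then a non-constant meromorphic function of $t_1$. By ($*$), the same formula holds there whenever $K$ is defined.

2) The convergence criterion in Theorem 7 needs no genericity, but the closed forms in Theorem 6 are asserted only for admissible $t$. At other points, the proof of Theorem 7 determines the value only through the limit in ($*$). We have not treated variable shifts at such points.

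## References

[1] F. J. van de Bult and E. M. Rains, *Basic hypergeometric functions as limits of elliptic hypergeometric functions*, SIGMA, 5 (2009), Paper 059.

[2] F. J. van de Bult, E. M. Rains and J. V. Stokman, *Properties of generalized univariate hypergeometric functions*, Comm. Math. Phys., 275 (2007), pp. 37–95.

[3] A. Ebisu and K. Iwasaki, *Contiguous relations, Laplace's methods and continued fractions for ${}_3F_2(1)$*, arXiv:1709.00159.

[4] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge Univ. Press, Cambridge, 2004.

[5] D. P. Gupta and D. R. Masson, *Watson's basic analogue of Ramanujan's Entry 40 and its generalization*, SIAM J. Math. Anal., 25 (1994), pp. 429–440.

[6] D. P. Gupta and D. R. Masson, *Contiguous relations, continued fractions and orthogonality*, Trans. Amer. Math. Soc., 350 (1998), pp. 769–808.

[7] R. A. Gustafson, *Some $q$-beta integrals on $SU(n)$ and $Sp(n)$ that generalize the Askey–Wilson and Nasrallah–Rahman integrals*, SIAM J. Math. Anal., 25 (1994), pp. 441–449.

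[8] M. Ito, *A first order $q$-difference system for the $BC_1$-type Jackson integral and its applications*, SIGMA, 5 (2009), Paper 041.

[9] W. B. Jones and W. J. Thron, *Continued Fractions: Analytic Theory and Applications*, Addison-Wesley, Reading, Mass., 1980.

[10] D. R. Masson, *The last of the hypergeometric continued fractions*, arXiv:math/9409229.

[11] E. M. Rains and V. P. Spiridonov, *Determinants of elliptic hypergeometric integrals*, Funct. Anal. Appl., 43 (2009), pp. 297–311.

[12] V. P. Spiridonov and A. S. Zhedanov, *To the theory of biorthogonal rational functions*, RIMS Kôkyûroku, 1302 (2003), pp. 172–192.

[13] G. N. Watson, *Ramanujan's continued fraction*, Proc. Cambridge Philos. Soc., 31 (1935), pp. 7–17.
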